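\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\mP{{\rm P}}
\def\mE{{\rm E}}
\def\cL{\mathcal{L}}
\def\Es{{\rm Es}}
\def\Cp{{\rm Cap}}
\def\d{{\rm d}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}
\title{The dimension of the infinite cluster of diffusion-limited aggregation with heavy-tailed steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the infinite cluster $A_\infty$ of diffusion-limited aggregation on $\Z^d$, driven by a symmetric random walk with step law $p(x)\asymp|x|^{-d-\alpha}$. For $0<\alpha<2$ we prove that the upper mass dimension of $A_\infty$ is $\max\{d/2,d-\alpha\}$, and that the mass dimension exists when $\alpha\ge d/2$. For $d=1$ this answers a question of Amir, Angel, Benjamini and Kozma: the dimension is the reciprocal of the growth exponent when $\alpha\ge1/2$, but not when $\alpha<1/2$. We also find the upper mass dimension when $d\ge3$ and $2\le\alpha\le d$, and show that $A_\infty$ has density zero whenever $\alpha<d+2$.
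\end{abstract}

\noindent{\bf AMS Subject Classifications (2020)}: Primary 60K35, 82C24; Secondary 60G50, 60J45.

\medskip
\noindent{\bf Keywords and Phrases}: Diffusion-limited aggregation, infinite aggregate, mass dimension, heavy tails, one large jump.

\section{Introduction}

Diffusion-limited aggregation (DLA) on $\Z^d$, $d\ge1$, starts from one particle at the origin. Each new particle performs a random walk from infinity, and is frozen at the last site it visits before it first tries to jump onto the aggregate. The steps have a symmetric law $p$. Null steps do not affect the aggregate, so we take $p(0)=0$. Let $\{S_t,\mP_x\}$ be the walk with jump law $p$ and jump rate one, with transition probabilities $p_t(y-x)$ and generator $\cL f(x)=\sum_yp(y)(f(x+y)-f(x))$.

Positive constants $c,C$ may change from line to line and depend only on $p$, unless we say otherwise. We write $f\asymp g$ for $cg\le f\le Cg$, and $|x|$ for the supremum norm. Our standing assumption is the following.
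\begin{itemize}
\item[{\bf (H1)}] There is $\alpha>0$ such that $p(x)\asymp|x|^{-d-\alpha}$ for all $x\ne0$.
\end{itemize}
We also fix some notation.
\begin{itemize}
\item $\gamma:=\min\{\alpha,2\}$ and $\kappa:=d-\gamma$. The walk is transient exactly when $\kappa>0$.
\item $B(z,r):=\{x\in\Z^d:|x-z|\le r\}$ and $B_r:=B(0,r)$.
\item $\#B$ is the cardinality of $B$, and $\av{f}{B}:=(\#B)^{-1}\sum_{x\in B}f(x)$.
\item $p(x,A):=\sum_{a\in A}p(x-a)$ and $H_A:=\inf\{t\ge0:S_t\in A\}$.
\end{itemize}

To define the model, we attach a function $h_A$ to each finite nonempty set $A$. If the walk is transient, put
$$
\Es_A(x):=\mP_x(H_A=\infty),\qquad \Cp(A):=\sum_x\Es_A(x)p(x,A),\qquad h_A:=\frac{\Es_A}{\Cp(A)}.
$$
If it is recurrent, let $\mathfrak a$ be its potential kernel and put $h_A(x):=\mathfrak a(x-z)-\mE_x\mathfrak a(S_{H_A}-z)$, with any $z\in A$. This is the Green function of the walk killed on $A$ and started at infinity; for $d=1$ one averages over $\pm\infty$. See \cite[Sections 14 and 30]{Spitzer}. In both cases
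\begin{equation}\label{h}
h_A\ge0,\qquad h_A=0\ \hbox{ on }A,\qquad \cL h_A=0\ \hbox{ off }A,\qquad \sum_xh_A(x)p(x,A)=1.
\end{equation}
DLA is the following Markov chain $\{A_n,n\ge0\}$. Given $A_n=A$, choose a pair $(x,a)\in\Z^d\times A$ with probability $p(x-a)h_A(x)$, and set $A_{n+1}:=A\cup\{x\}$. We call $x$ a child of $a$. This is the gluing rule derived in \cite[Section 2]{AABK} and \cite[Section 2]{AAK}. We write $\P_A$ for the law of the chain started from $A$, and $\P:=\P_{\{0\}}$. Put
$$
h_n:=h_{A_n},\qquad R_n:=\max_{x\in A_n}|x|,\qquad A_\infty:=\bigcup_nA_n .
$$

DLA was introduced by Witten and Sander \cite{WS}. For the simple random walk, Kesten \cite{Kesten} bounded the radius $R_n$ from above; see also Dembo and Junge \cite{DJ} for recent work on the boundary and vacancies of the cluster. An upper bound on $R_n$ only shows that $A_\infty$ is not too thin. To show that it is sparse, one must rule out that late particles fill the gaps left by early ones. We know of no proof that $A_\infty$ has density zero for the simple random walk.

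Long-range DLA on $\Z$ was studied by Amir, Angel, Benjamini and Kozma \cite{AABK} and by Amir, Angel and Kozma \cite{AAK}. For $p(x)\sim c|x|^{-1-\alpha}$ they proved that $R_n=n^{\beta+o(1)}$, where $\beta=1$ for $\alpha>3$, $\beta=2/(\alpha-1)$ for $2<\alpha\le3$, $\beta=2$ for $1<\alpha<2$, and $\beta=1/\alpha$ for $\alpha<1/3$. They also proved that $R_n\ge n^{\max\{2,1/\alpha\}-o(1)}$ for all $\alpha<1$. The introduction of \cite{AABK} raises the question whether the growth exponent determines the size of the infinite aggregate, through
\begin{equation}\label{question}
\#(A_\infty\cap[-r,r])=r^{1/\beta+o(1)}.
\end{equation}
Amir \cite{Amir} proved \eqref{question} for $\alpha>2$. The case $\alpha<2$ is left open in \cite{AABK}, without a conjecture. That paper exhibits a walk with $\alpha=0$ for which $A_\infty=\Z$, and asks whether this can happen for $0<\alpha<2$. We answer both questions for walks satisfying (H1), and we treat all dimensions.

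Our method is based on the one large jump principle for branching systems with heavy-tailed motion, in the form used by Ren, Song and Zhang \cite{RSZ}, who follow \cite{BHR,Durrett}. There, a remote position is reached by a single displacement. Such displacements are counted by multiplying the tail of the motion by the total lifetime of the population, and each of them founds a new family. DLA is also a branching system, but the factor $h_A$ destroys independence and monotonicity. The role of large jumps in long-range DLA was already recognized in \cite{AABK,AAK}. For $\alpha<1/3$, \cite{AAK} compares the new families with independent aggregates.

We make no such comparison. Instead we give each region its own clock, which runs at the average value of $h_n$ on that region. Consider a ball of radius $r$, and ignore logarithms. In these clocks, $N$ particles in the ball reach an empty box of comparable size in time of order $r^\alpha/N$, by one jump, however strongly the box is screened. Producing the $N$ particles takes time of order $Nr^{-\kappa}$. After the jump, the argument restarts on a smaller scale. This bounds the total time that the clock of the ball will ever show, and the ball absorbs only about $r^\kappa$ particles per unit of that time. Recursions of the form ``grow, jump once, grow again'' are familiar from long-range percolation and dispersal, see \cite{Biskup,CD,HF}.

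\subsection{Main results}

Define
$$
\theta:=\max\Big\{\kappa,\frac{\alpha+\kappa}2\Big\}=
\begin{cases}\max\{d-\alpha,\ d/2\},&\alpha\le2,\\
\max\{d-2,\ (\alpha+d-2)/2\},&\alpha\ge2.\end{cases}
$$
For $r\ge1$ and a sufficiently large constant $C_0$, let
$$
F(r):=\begin{cases}
r^\theta,&\alpha>\kappa,\ \alpha\ne2,\\
r^\theta(\log 2r)^{1/2},&\alpha=2>\kappa,\\
r^\theta\exp\{C_0\sqrt{\log 2r}\},&\alpha=\kappa,\\
r^\theta(\log 2r)^{C_0},&\alpha<\kappa.
\end{cases}
$$

\begin{theorem}\label{upper}
For all $y\in\Z^d$, $r\ge1$ and $\lambda>0$,
$$
\P\big(\#(A_\infty\cap B(y,r))>\lambda F(r)\big)\le Ce^{-c\lambda}.
$$
Almost surely, $\#(A_\infty\cap B_r)\le CF(r)\log\log r$ for all large $r$. In particular, $A_\infty$ has density zero if $\alpha<d+2$.
\end{theorem}

We show that the exponent $\theta$ is sharp in the following range.
\begin{itemize}
\item[{\bf (H2)}] $\alpha\le2$ if $d=1$; \ $\alpha<2$ if $d=2$; \ $\alpha\le d$ if $d\ge3$.
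\end{itemize}

\begin{theorem}\label{dimension}
Assume (H2).
\begin{itemize}
\item[(1)] If $\alpha\ge\kappa$, then almost surely $\#(A_\infty\cap B_r)=r^{\theta+o(1)}$.
\item[(2)] If $\alpha<\kappa$, then almost surely
$$
\limsup_{r\to\infty}\frac{\log\#(A_\infty\cap B_r)}{\log r}=\theta=\kappa,\qquad
\liminf_{r\to\infty}\frac{\log\#(A_\infty\cap B_r)}{\log r}\ge\alpha .
$$
\item[(3)] If $0<\kappa<\alpha<d$ and $\alpha\ne2$, then $\P(\#(A_\infty\cap B_r)<r^\theta/\lambda)\le C\lambda^{-c}$ for all $r,\lambda\ge1$. Hence $\E\,\#(A_\infty\cap B_r)\asymp r^\theta$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{line}
Let $d=1$ and $0<\alpha\le2$. Then almost surely $A_\infty$ has density zero, and so $A_\infty\ne\Z$. If $\alpha\ge1/2$, then \eqref{question} holds with $\beta=2$. If $\alpha<1/2$, then $A_\infty$ has upper mass dimension $1-\alpha$, and \eqref{question} fails for the walks with $p(x)\sim c|x|^{-1-\alpha}$.
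\end{corollary}
{\bf Proof:} Here $\theta=\max\{1-\alpha,1/2\}$, so the assertions about density and dimension follow from the two theorems. Let $\alpha\ge1/2$. Since $A_n\subset A_\infty\cap B_{R_n}$, Theorem \ref{upper} gives $R_n\ge n^{2-o(1)}$. Proposition \ref{radius} below gives the opposite inequality, so the growth exponent is $2$. If $\alpha<1/2$, then \eqref{question} would force $1/\beta=1-\alpha$. But $1/\beta\le\alpha<1-\alpha$, by the lower bound on $R_n$ from \cite[Theorem 1 and Section 3]{AAK} quoted above.
\hfill$\Box$

\begin{remark}{\rm
For $\alpha<\kappa$ we expect the lower limit in Theorem \ref{dimension}(2) to equal $\kappa$ as well, but we have not proved this. Outside (H2) we prove only the upper bound. The condition $\alpha<d+2$ for zero density cannot be relaxed beyond its endpoint when $d=1$, because $R_n=O(n)$ for $\alpha>3$ by \cite[Theorem 1]{AABK}.}
\end{remark}

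Section 2 derives Theorem \ref{upper} from Proposition \ref{clock}, whose proof occupies Subsection 2.3. Section 3 contains the lower bounds and the proof of Theorem \ref{dimension}. Section 4 gives examples and a more general class of growth rules.

\section{Proof of Theorem \ref{upper}}

\subsection{Preliminaries}

The time that the walk needs to travel a distance $r\ge1$ is of order
$$
V(r):=\Big(\sum_yp(y)\min\{1,|y|^2/r^2\}\Big)^{-1}.
$$
By (H1), $V(r)\asymp r^\gamma$ if $\alpha\ne2$, and $V(r)\asymp r^2/\log 2r$ if $\alpha=2$. Thus, for $r,K\ge1$,
\begin{equation}\label{V}
cK^{\gamma/2}V(r)\le V(Kr)\le CK^\gamma V(r),\qquad V(r)\le Cr^\gamma\le Cr^\alpha .
\end{equation}

\begin{lemma}\label{walk}
The following hold for all $x\in\Z^d$, $t>0$ and $r\ge1$.
\begin{itemize}
\item[(1)] $p_t(x)\le Ct^{-d/\gamma}$.
\item[(2)] If $V(r)/2\le t\le V(r)$, then $cr^{-d}-C|x|^2r^{-d-2}\le p_t(x)\le Cr^{-d}$.
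\item[(3)] $\mP_0(\sup_{u\le t}|S_u|>r)\le Ct/V(r)$.
\end{itemize}
\end{lemma}
{\bf Proof:} Put $\psi(\xi):=\sum_yp(y)(1-\cos\xi\cdot y)$, so that
$$
p_t(x)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\cos(\xi\cdot x)\,e^{-t\psi(\xi)}\,\d\xi .
$$
We have $\psi(\xi)\asymp1/V(\max\{1,|\xi|^{-1}\})$ on $[-\pi,\pi]^d\setminus\{0\}$. The upper bound follows from $1-\cos s\le\min\{2,s^2\}$. For the lower bound, keep the terms with $|y|\le c/|\xi|$ when $\xi$ is small, and the terms with $|y|=1$ otherwise. In particular $\psi(\xi)\ge c|\xi|^\gamma$, which gives (1).

For $t$ as in (2), \eqref{V} shows that $t\psi(\xi)\le C$ when $|\xi|\le1/r$, and that $t\psi(\xi)\ge c(r|\xi|)^{\gamma/2}$ when $|\xi|\ge1/r$. Hence $p_t(0)\asymp r^{-d}$ and $0\le p_t(0)-p_t(x)\le C|x|^2r^{-d-2}$. This is (2).

Jumps longer than $r$ occur at rate at most $1/V(r)$. The other jumps add up to a martingale, each coordinate of which has variance at most $tr^2/V(r)$ at time $t$. Doob's inequality gives (3).
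\hfill$\Box$

\medskip
For a finite nonempty set $A$ and any $B\subset\Z^d$, define
$$
\Phi_A(B):=\sum_{x\in B}h_A(x)p(x,A),\qquad \Phi_n:=\Phi_{A_n}.
$$
Thus $\Phi_n(B)$ is the conditional probability, given the past, that particle $n+1$ lands in $B$. The next two lemmas compare $\Phi_A$ with averages of $h_A$, in opposite directions. The first is a weak Harnack inequality.

\begin{lemma}\label{harnack}
There is a constant $M\ge2$ such that, for all $A$, $z\in\Z^d$, $r\ge1$ and nonempty $B\subset B(z,r)$,
\begin{equation}\label{H1}
\av{h_A}{B(z,r)}\le C\av{h_A}{B}+C\frac{V(r)}{\#B}\,\Phi_A(B(z,Mr)).
\end{equation}
If $d=1$, $1\le\alpha\le2$ and $z\in A$, then also
\begin{equation}\label{H2}
\av{h_A}{B(z,r)}\le Cr^{\alpha-1}\log 2r .
\end{equation}
\end{lemma}
{\bf Proof:} By Lemma \ref{walk}(2), we can fix $M_1\ge1$ such that, with $t:=V(M_1r)$, we have $p_t(x-y)\ge cr^{-d}$ for all $x,y\in B(z,r)$. Let $U:=B(z,Mr)$, and let $\tau$ be the exit time of $U$.

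A path from $y$ to $x$ which leaves $U$ is outside $U$ at some time in $[0,t/2]$ or in $[t/2,t]$. Apply the Markov property at $t/2$, after reversing time in the second case. Lemma \ref{walk}(2) and (3) then give
$$
\mP_y(S_t=x,\tau\le t)\le Cr^{-d}\,\frac{V(M_1r)}{V((M-1)r)},\qquad x,y\in B(z,r).
$$
By \eqref{V}, we can therefore fix $M$ so that
\begin{equation}\label{killed}
\mP_y(S_t=x,\tau>t)\ge cr^{-d},\qquad x,y\in B(z,r).
\end{equation}

Put $f:=h_A{\bf 1}_U$. On $U\setminus A$ we have $\cL f\le\cL h_A=0$. For $a\in A$ we have $\cL f(a)=m(a):=\sum_{x\in U}p(x-a)h_A(x)$, and $\sum_{a\in A}m(a)=\Phi_A(U)$. By \eqref{killed} and Dynkin's formula, for $y\in B(z,r)$,
\begin{equation}\label{dynkin}
c\av{h_A}{B(z,r)}\le\mE_yf(S_{t\wedge\tau})\le h_A(y)+\sum_{a\in A}m(a)\int_0^tp_u(a-y)\,\d u .
\end{equation}
Average over $y\in B$. Since $\sum_yp_u(a-y)=1$ and $t\le CV(r)$, we obtain \eqref{H1}. For \eqref{H2}, take $y=z$ in \eqref{dynkin}, and use $h_A(z)=0$, $\Phi_A(U)\le1$ and $p_u\le\min\{1,Cu^{-1/\alpha}\}$.
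\hfill$\Box$

\begin{lemma}\label{flux}
For all $A$, $z\in\Z^d$ and $r\ge1$,
$$
\Phi_A(B(z,r))\le\frac{Cr^d}{V(r)}\sum_{j\ge0}2^{-\alpha j}\av{h_A}{B(z,2^jr)} .
$$
\end{lemma}
{\bf Proof:} Fix a smooth function $\chi:\mathbb R^d\to[0,1]$ which equals $1$ on $[-2,2]^d$ and vanishes outside $[-3,3]^d$. Put $f(x):=\chi((x-z)/r)$. By the symmetry of $p$,
$$
|\cL f(x)|\le\frac12\sum_yp(y)\,|f(x+y)+f(x-y)-2f(x)|\le\frac C{V(r)} .
$$
If $|x-z|>4r$, then (H1) also gives $|\cL f(x)|\le Cr^d|x-z|^{-d-\alpha}$.

By \eqref{h}, $\cL h_A$ vanishes off $A$ and equals $\sum_xp(x-a)h_A(x)$ at $a\in A$. Hence
$$
\sum_{x\in B(z,r)}h_A(x)\,p\big(x,A\cap B(z,2r)\big)\le\sum_af(a)\cL h_A(a)=\sum_xh_A(x)\cL f(x).
$$
The sums converge absolutely, because $f$ has finite support and $\cL h_A$ is finite. Split the last sum into $B(z,4r)$ and the dyadic shells around it. It is then at most
$$
\frac{Cr^d}{V(r)}\av{h_A}{B(z,4r)}+Cr^{d-\alpha}\sum_{j\ge3}2^{-\alpha j}\av{h_A}{B(z,2^jr)} .
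$$
Finally, $p(x,A\setminus B(z,2r))\le Cr^{-\alpha}$ for $x\in B(z,r)$. So the points of $A$ outside $B(z,2r)$ contribute at most $Cr^{d-\alpha}\av{h_A}{B(z,r)}$ to $\Phi_A(B(z,r))$. The lemma follows, since $r^{-\alpha}\le C/V(r)$.
\hfill$\Box$

\subsection{Proof of Theorem \ref{upper}}

The total time shown by the clock of a ball is controlled by
$$
T(r):=\sup_{A}\ \sup_{z\in A}\ \E_A\sum_{n=0}^\infty\av{h_n}{B(z,r)},\qquad r\ge1,
$$
where $A$ ranges over all finite nonempty sets. Put $W(r):=(V(r)r^{\alpha-d})^{1/2}$. Then $W(r)\asymp r^{(\alpha-\kappa)/2}$, with an extra factor $(\log 2r)^{-1/2}$ if $\alpha=2$.

\begin{proposition}\label{clock}
For all $r\ge1$,
$$
T(r)\le\begin{cases}CW(r),&\alpha>\kappa,\\
\exp\{C\sqrt{\log 2r}\},&\alpha=\kappa,\\
C(\log 2r)^C,&\alpha<\kappa.\end{cases}
$$
\end{proposition}

We prove this in Subsection 2.3, and first deduce the theorem.

\medskip\noindent
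{\bf Proof of Theorem \ref{upper}:} Let $z\in A$. By Lemma \ref{flux},
$$
\E_A\#\big((A_\infty\setminus A)\cap B(z,r)\big)=\E_A\sum_n\Phi_n(B(z,r))\le\frac{Cr^d}{V(r)}\sum_{j\ge0}2^{-\alpha j}T(2^jr).
$$
We have $W(2^jr)\le C2^{j(\alpha-\kappa)/2}W(r)$, and $(\alpha-\kappa)/2<\alpha$ because $\alpha+\kappa\ge d$. Thus, in each of the three cases of Proposition \ref{clock}, the last series is at most a constant times the bound given there for $T(r)$. This yields
\begin{equation}\label{mean}
\E_A\#\big((A_\infty\setminus A)\cap B(z,r)\big)\le CF(r),\qquad z\in A.
\end{equation}

Now let $A$ and $y$ be arbitrary, and let $Y$ be the number of particles ever added to $B(y,r)$. If the first of them is at $z$, then all the others lie in $B(z,2r)$. By \eqref{mean} and the strong Markov property, $\E_AY\le1+CF(2r)\le C'F(r)$. Put $b:=\lceil2C'F(r)\rceil$. Then $\P_A(Y\ge b)\le1/2$ for every $A$. Restarting the chain each time $b$ more particles have landed in $B(y,r)$, we get $\P(Y\ge jb)\le2^{-j}$ for all $j\ge1$. Since $\#(A_\infty\cap B(y,r))\le Y+1$, the tail bound follows.

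The almost sure bound comes from the Borel--Cantelli lemma along $r=2^k$, with $\lambda=C\log k$, and from monotonicity in $r$. Finally, $\theta<d$ if and only if $\alpha<d+2$.
\hfill$\Box$

\subsection{Proof of Proposition \ref{clock}}

We begin with a crude bound. Let $z\in A$ and $x\ne z$. Particle $n+1$ lands at $x$ with conditional probability at least $p(x-z)h_n(x)$, and $x$ is added at most once. Hence
\begin{equation}\label{site}
\E_A\sum_nh_n(x)\le\frac1{p(x-z)} .
\end{equation}
Since $h_n(z)=0$, it follows that
\begin{equation}\label{crude}
T(r)\le Cr^{d+\alpha}.
\end{equation}
The next lemma is where the large jump enters. It is essential that its constant does not depend on $K$.

\begin{lemma}\label{recursion}
There is a constant $C_1\ge2$ such that, whenever $2\le K\le r$,
$$
T(r)\le C_1T(r/K)+C_1K^dW(r).
$$
\end{lemma}
{\bf Proof:} Fix $A$ and $z\in A$, and put $\rho:=r/K$. Let $N\ge1$ be an integer, to be chosen later, and define
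$$
\sigma:=\inf\{n\ge0:\#(A_n\cap B(z,Mr))\ge N\}.
$$
All stopping times in this proof are allowed to be infinite.

{\bf Step 1: growing $N$ particles.} At most $N$ particles are added to $B(z,Mr)$ up to time $\sigma$. Therefore $\E_A\sum_{n<\sigma}\Phi_n(B(z,Mr))\le N$. Applying \eqref{H1} with $B=B(z,\rho)$, we get
\begin{equation}\label{s1}
\E_A\sum_{n<\sigma}\av{h_n}{B(z,r)}\le CT(\rho)+CK^dV(r)r^{-d}N .
\end{equation}

{\bf Step 2: one large jump.} Partition $B(z,r)$ into boxes $Q_i$, each side of which contains between $\rho/4$ and $\rho$ lattice points. For $\rho<2$ use single points. For $\rho\ge2$, cut each coordinate range into intervals with between $\lfloor\rho/2\rfloor$ and $2\lfloor\rho/2\rfloor-1$ points. Let
$$
\sigma_i:=\inf\{n\ge0:A_n\cap Q_i\ne\emptyset\}.
$$
Suppose that $\sigma\le n<\sigma_i$. Every $x\in Q_i$ is then vacant, and lies within distance $(M+1)r$ of at least $N$ particles. By (H1), $p(x,A_n)\ge cNr^{-d-\alpha}$, and so
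$$
\Phi_n(Q_i)\ge cNr^{-d-\alpha}\rho^d\av{h_n}{Q_i}.
$$
On the other hand, $\E_A\sum_{n<\sigma_i}\Phi_n(Q_i)\le1$, because at most one particle lands in $Q_i$ up to time $\sigma_i$. Hence
\begin{equation}\label{s2}
\E_A\sum_{\sigma\le n<\sigma_i}\av{h_n}{Q_i}\le CK^d\,\frac{r^\alpha}N .
\end{equation}

{\bf Step 3: restarting.} On $\{\sigma_i<\infty\}$, let $z_i$ be the first point of $A_{\sigma_i}\cap Q_i$ in lexicographic order. Then $Q_i\subset B(z_i,\rho)$ and $\#B(z_i,\rho)\le12^d\#Q_i$. By the strong Markov property at $\sigma_i$,
\begin{equation}\label{s3}
\E_A\sum_{n\ge\sigma_i}\av{h_n}{Q_i}\le12^d\,T(\rho).
\end{equation}

The average $\av{h_n}{B(z,r)}$ is a convex combination of the averages $\av{h_n}{Q_i}$, with deterministic weights. So \eqref{s2} and \eqref{s3} bound the contribution of the times $n\ge\sigma$. Adding \eqref{s1} and taking the supremum over $A$ and $z$, we find
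$$
T(r)\le CT(\rho)+CK^d\big(V(r)r^{-d}N+r^\alpha/N\big).
$$
Choose $N:=\lceil(r^{d+\alpha}/V(r))^{1/2}\rceil$. By \eqref{V} we have $r^{d+\alpha}/V(r)\ge c$, so both terms in the bracket are at most $CW(r)$.
\hfill$\Box$

\medskip\noindent
{\bf Proof of Proposition \ref{clock}:} Suppose that $\alpha>\kappa$. Then $W(r/K)\le CK^{-(\alpha-\kappa)/4}W(r)$ for $1\le K\le r$. Fix $K\ge2$ such that $C_1W(r/K)\le W(r)/2$ for all $r\ge K$. By Lemma \ref{recursion},
$$
\frac{T(r)}{W(r)}\le\frac12\,\frac{T(r/K)}{W(r/K)}+C_1K^d,\qquad r\ge K.
$$
The ratio $T/W$ is bounded on $[1,K]$ by \eqref{crude}. Hence it is bounded on $[1,\infty)$.

Suppose that $\alpha=\kappa$, so that $W$ is bounded. Given $r$, put $K:=\exp\{\sqrt{\log 2r}\}\ge2$. After $k\le\sqrt{\log 2r}$ applications of Lemma \ref{recursion}, the radius lies in $[1,K)$. Then \eqref{crude} gives $T(r)\le CC_1^kK^{d+\alpha}\le\exp\{C\sqrt{\log 2r}\}$.

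Suppose that $\alpha<\kappa$. Put $\eta:=(\kappa-\alpha)/(2d)\in(0,1)$ and $K:=r^\eta$. Then $K^dW(r)\le C$, and so
$$
T(r)\le C_1T(r^{1-\eta})+C,\qquad r\ge2^{1/\eta}.
$$
The radius falls below $2^{1/\eta}$ after at most $C\log\log(4r)$ applications of this inequality. With \eqref{crude}, this gives $T(r)\le C(\log 2r)^C$.
\hfill$\Box$

\section{Lower bounds}

The lower bounds that hold at every scale come from an estimate on the radius. The estimates in \cite{AABK,AAK} do not cover the range (H2), so we prove what we need.

\begin{proposition}\label{radius}
Assume (H2). Almost surely, $R_n\le n^{1/\theta+o(1)}$ if $\alpha\ge\kappa$, and $R_n\le n^{1/\alpha+o(1)}$ if $\alpha\le\kappa$. If $0<\kappa<\alpha<d$ and $\alpha\ne2$, then $\P(R_n>\lambda n^{1/\theta})\le C\lambda^{-c}$ for all $n,\lambda\ge1$.
\end{proposition}

When $\kappa>0$, we run the aggregate in continuous time. In state $A$, the particle at $a\in A$ produces a child at $x$ at rate $p(x-a)\Es_A(x)$. The total rate is $\Cp(A)\le\#A$, so there is no explosion, and the jump chain is $\{A_n\}$. Let $t_n$ be the time of the $n$th birth, and let $\widehat R(t)$ be the radius at time $t$. Since $\Es_A\le1$, we have the following bounds in every state.
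\begin{itemize}
\item[(a)] Each particle produces children at rate at most $1$, and children at distance greater than $\ell\ge1$ at rate at most $C\ell^{-\alpha}$.
\item[(b)] Children are born in $B(y,\ell)$ at total rate at most $C\ell^d/V(\ell)$, by Lemma \ref{flux}.
\end{itemize}

\begin{lemma}\label{time}
Let $\kappa>0$. If $\alpha\le\kappa$, then $\E t_n\le n^{o(1)}$. If $\alpha>\kappa$, then $\E t_n\le Cn^{\mu_*/\theta}$, where $\mu_*:=(\alpha-\kappa)/2$.
\end{lemma}
{\bf Proof:} Let $G(x):=\int_0^\infty p_u(x)\,\d u$. Decomposing at the last visit to $A$ gives
$$
1-\Es_A(x)=\sum_{a\in A}G(x-a)\sum_yp(y-a)\Es_A(y).
$$
By Lemma \ref{walk}(1), $\sum_{x\in B_r}G(x-a)\le\int_0^\infty\min\{1,Cr^du^{-d/\gamma}\}\,\d u\le Cr^\gamma$. Hence $1-\av{\Es_A}{B_r}\le Cr^{-\kappa}\Cp(A)$. Dividing by $\Cp(A)$ and summing along the chain, we get
$$
\E t_n=\E\sum_{k<n}\frac1{\Cp(A_k)}\le T(r)+Cnr^{-\kappa}.
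$$
Take $r=n^{1/\theta}$ and apply Proposition \ref{clock}. Note that $\theta=\kappa$ if $\alpha\le\kappa$, and $\theta=\kappa+\mu_*$ otherwise.
\hfill$\Box$

\medskip
The next proof is a space-time version of the renormalization used by Berger \cite{Berger} for long-range percolation.

\begin{lemma}\label{spread}
Let $\kappa>0$, $0<\mu<1$ and $2\mu\le\alpha-\kappa$, with strict inequality if $\alpha=2$. There is a constant $C$, which may depend on $\mu$, such that
$$
\P(\widehat R(t)>\ell)\le Ct^2\ell^{-2\mu},\qquad t,\ell\ge1 .
$$
\end{lemma}
{\bf Proof:} A \emph{chain} is a sequence of particles $x_0,\dots,x_m$, each a child of the preceding one. Let $q(\ell,t)$ be the supremum, over initial sets and over $y\in\Z^d$, of the probability that some chain of particles born during $(0,t]$ has $x_0\in B(y,\ell)$ and $|x_m-x_0|\ge\ell$. Fix an integer $K$ with $(K-1)/2\ge K^\mu+3$. For $\varepsilon>0$, put $q_k:=q(K^k,\varepsilon K^{k\mu})$. We claim that, for a constant $C_2\ge1$ not depending on $\varepsilon$ or $k$,
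\begin{equation}\label{renorm}
q_0\le C_2\varepsilon^2,\qquad q_{k+1}\le C_2(\varepsilon^2+q_k^2).
\end{equation}
For the first bound, some particle must be born in $B(y,1)$ and then have a child before time $\varepsilon$. By (a) and (b), this has probability at most $C\varepsilon^2$.

For the second bound, write $\ell:=K^k$ and $t:=\varepsilon K^{k\mu}$. Consider a chain which realizes the event defining $q_{k+1}$, and stop it when it first reaches distance $K\ell$ from $x_0$. All its particles but the last lie in $B(y,2K\ell)$.

Suppose first that the chain has a step longer than $\ell$. Then a particle born in $B(y,2K\ell)$ during $(0,K^\mu t]$ has a child at distance greater than $\ell$ by time $K^\mu t$. By (a) and (b), the probability of this is at most
$$
C(K^\mu t)^2\,\frac{(2K\ell)^d}{V(2K\ell)}\,\ell^{-\alpha}\le C\varepsilon^2\,\frac{\ell^{2\mu+d-\alpha}}{V(\ell)}\le C\varepsilon^2,
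$$
where the constants depend on $K$.

Suppose now that all steps have length at most $\ell$. Cut the chain into consecutive pieces, ending each piece when it first reaches distance $\ell$ from its starting point. Each complete piece has displacement less than $2\ell$, so there are at least $(K-1)/2$ of them. Cover $(0,K^\mu t]$ by the windows $(jt,(j+1)t]$, $0\le j<\lceil K^\mu\rceil$. At most $K^\mu$ pieces meet more than one window. So at least three pieces are each born within a single window. The third of these is born entirely after the first is completed.

Cover $B(y,2K\ell)$ by at most $CK^d$ balls of radius $\ell$. Fix a starting ball and a window for each of these two pieces; the number of choices is bounded in terms of $K$. Let $\zeta$ be the first time at which a chain is completed that starts in the first ball, is born within the first window, and has displacement at least $\ell$. The Markov property at the start of that window gives $\P_A(\zeta<\infty)\le q_k$. Now apply the strong Markov property at the later of $\zeta$ and the start of the second window. It shows that the second piece exists with conditional probability at most $q_k$. This proves \eqref{renorm}.

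If $4C_2^2\varepsilon^2\le1$, then \eqref{renorm} gives $q_k\le2C_2\varepsilon^2$ by induction. Otherwise $q_k\le1\le4C_2^2\varepsilon^2$. Thus $q(\ell,t)\le4C_2^2t^2\ell^{-2\mu}$ for $\ell=K^k$ and all $t>0$.

If $\widehat R(t)>2\ell$, then either the origin has a child outside $B_\ell$ by time $t$, or a chain born during $(0,t]$ starts in $B_\ell$ and travels distance at least $\ell$. Hence $\P(\widehat R(t)>2\ell)\le Ct\ell^{-\alpha}+Ct^2\ell^{-2\mu}$ for $\ell=K^k$. Since $2\mu<\alpha$ and $t\ge1$, the lemma follows for all $\ell\ge1$ by monotonicity.
\hfill$\Box$

\medskip\noindent
{\bf Proof of Proposition \ref{radius}:} In each case we bound $R_n$ outside an event of polynomially small probability. The almost sure statements then follow from the Borel--Cantelli lemma along $n=2^k$ and the monotonicity of $R_n$. Let $\eta>0$ be arbitrary.

{\bf Case 1: $0<\kappa<\alpha$.} Under (H2) we have $\alpha\le d$, and so $\mu_*\le1$. Thus Lemma \ref{spread} applies to every $\mu\in(0,\mu_*)$. It also applies to $\mu=\mu_*$ if $\alpha<d$ and $\alpha\ne2$. For $\lambda\ge1$, take $t:=\lambda n^{\mu_*/\theta}$ and $\ell:=(\lambda^{3/2}n^{\mu_*/\theta})^{1/\mu}$. By Lemmas \ref{time} and \ref{spread},
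$$
\P(R_n>\ell)\le\P(t_n>t)+\P(\widehat R(t)>\ell)\le C/\lambda .
$$
Taking $\lambda=n^\eta$ and $\mu$ close to $\mu_*$ gives $R_n\le n^{1/\theta+o(1)}$. Taking $\mu=\mu_*$, when this is allowed, gives the last assertion of the proposition.

{\bf Case 2: $\alpha\le\kappa$.} Put $t:=n^\eta$, $k:=\lceil6t\rceil$ and $\ell:=n^{(1+\eta)/\alpha}$. By Lemma \ref{time}, $\P(t_n>t)\le n^{-\eta+o(1)}$. By (a), the expected number of particles of generation $k$ born by time $t$ is at most $t^k/k!\le2^{-k}$. Again by (a), the expected number of steps longer than $\ell$ among the first $n$ births is at most $Cn\ell^{-\alpha}\E t_n\le n^{-\eta+o(1)}$. So $R_n\le k\ell$ with probability at least $1-n^{-\eta+o(1)}$. This gives $R_n\le n^{1/\alpha+o(1)}$. Note that $\theta=\alpha$ when $\alpha=\kappa$.

{\bf Case 3: $\kappa\le0$.} Under (H2) this means that $d=1$ and $1\le\alpha\le2$, so $\theta=1/2$. We argue as in \cite[Section 3]{AABK}. Let $\xi_k$ be the distance from the $k$th added particle to its parent. By (H1) and \eqref{H2}, for $m\ge1$,
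$$
\P(\xi_k>m\mid A_{k-1})\le C\sum_{a\in A_{k-1}}\sum_{j\ge1}(2^jm)^{-\alpha}\av{h_{k-1}}{B(a,2^jm)}\le\frac{Ck\log 2m}m .
$$
Hence $\E\min\{\xi_k,\ell\}\le Ck(\log 2\ell)^2$ for $\ell\ge1$. Since $R_n\le\xi_1+\dots+\xi_n$, Markov's inequality gives $\P(R_n\ge\ell)\le Cn^2(\log 2\ell)^2/\ell$. Take $\ell=n^{2+\eta}$.
\hfill$\Box$

\medskip
When $\alpha<\kappa$, Proposition \ref{radius} accounts for only $r^{\alpha+o(1)}$ particles in $B_r$. To find more, we use the fact that the walk cannot avoid the infinite aggregate.

\begin{lemma}\label{wiener}
If $\kappa>0$, then almost surely $\limsup_{r\to\infty}\log\#(A_\infty\cap B_r)/\log r\ge\kappa$.
\end{lemma}
{\bf Proof:} By \eqref{site} and $\Cp(A_n)\le n+1$, we have $\sum_n\Es_{A_n}(x)/(n+1)<\infty$ almost surely, for every $x$. The sequence $\Es_{A_n}(x)$ decreases to $\mP_x(H_{A_\infty}=\infty)$, so this limit must be zero. Thus, almost surely, the walk hits $A_\infty$ with probability one from every starting point.

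It remains to show that a deterministic set $D$ cannot have this property if $\#(D\cap B_r)=O(r^{\kappa-\eta})$ for some $\eta\in(0,\kappa)$. Choose $\nu>1/\gamma$ with $\nu(\kappa-\eta)<\kappa/\gamma$. By Lemma \ref{walk}(3) and the Borel--Cantelli lemma along $t=2^k$, we have $|S_t|\le t^\nu$ for all large $t$, $\mP_0$-almost surely. By Lemma \ref{walk}(1),
$$
\mP_0(S_t\in D\cap B_{t^\nu})=O\big(t^{-d/\gamma+\nu(\kappa-\eta)}\big).
$$
The exponent is less than $(\kappa-d)/\gamma=-1$, so this probability is integrable over $t\ge1$. The walk therefore spends only a finite time in $D$. Its holding times are independent standard exponentials, so it visits $D$ finitely often. By the Markov property, $\mP_x(H_D=\infty)>0$ for some $x$.
\hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{dimension}:} The upper bounds are contained in Theorem \ref{upper}. If $R_n\le r$, then $\#(A_\infty\cap B_r)\ge n+1$. So Proposition \ref{radius} gives the lower bound in (1), and the bound on the lower limit in (2). Lemma \ref{wiener} identifies the upper limit in (2).

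For (3), put $n:=\lfloor r^\theta/\lambda\rfloor$. If $n=0$, the event in question is empty. Otherwise its probability is at most
$$
\P(R_n>r)\le\P(R_n>\lambda^{1/\theta}n^{1/\theta})\le C\lambda^{-c}.
$$
Taking $\lambda$ to be a large constant gives the lower bound on the mean. The upper bound on the mean follows from \eqref{mean}.
\hfill$\Box$

\section{Examples and an extension}

\begin{example}{\rm
Observe the simple random walk on $\Z^2$ at its visits to the diagonal. The resulting walk on $\Z$ has step probabilities $2/(\pi(4x^2-1))$ for $x\ne0$; see \cite[Section 3]{AABK}. After null steps are removed, (H1) holds with $\alpha=1$. Hence $\#(A_\infty\cap[-r,r])=r^{1/2+o(1)}$ almost surely, and its mean is $O(r^{1/2})$. By contrast, the trace on a line of the simple random walk on $\Z^3$ is the example with $\alpha=0$ and $A_\infty=\Z$ in \cite{AABK}. This agrees with the fact that the dimension $1-\alpha$ in Corollary \ref{line} tends to $1$ as $\alpha\downarrow0$.}
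\end{example}

\begin{example}{\rm
Let $\alpha>2$, so that the walk has finite variance and scales to Brownian motion. On $\Z^3$, the infinite aggregate has mass dimension $(\alpha+1)/2$ for $2<\alpha\le3$, and density zero for all $\alpha<5$. On $\Z^2$, it has upper mass dimension at most $\alpha/2$, and density zero for all $\alpha<4$.}
\end{example}

\begin{remark}[An extension]{\rm
Section 2 uses nothing about $h_A$ beyond \eqref{h}. Theorem \ref{upper} therefore holds, with the same constants, for every rule $A\mapsto h_A$ which satisfies \eqref{h}. The rule need not be monotone or translation invariant. For instance, when $d=1$ and $\alpha>2$, all particles may be released from $+\infty$. For an arbitrary finite initial set $A$, the same bounds hold for the set $A_\infty\setminus A$ of added particles.}
\end{remark}

\end{document}
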